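\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\oN}{\overline{\mathbb{N}}}
\newcommand{\oA}{\overline{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Fil}{\mathbb{G}}
\newcommand{\Lp}{\mathbb{L}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\J}{\mathrm{J}_1}
\newcommand{\ud}{\mathrm{d}}
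\newcommand{\one}{\mathbf{1}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tnorm}[1]{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Stability of BSDEs: a direct proof]{Stability of backward stochastic differential equations:\\ a direct proof in the general Lipschitz case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Papapantoleon, Possama\"i and Saplaouras on the stability of backward stochastic differential equations with jumps, where all the data, including the filtration, are allowed to vary. From the limit solution we build an approximate solution of each equation, and then apply a single error estimate. We use no Picard iteration and no stability theorem for martingale representations or compensators. The proof also shows that the assumption on the terminal times can be dropped.
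\end{abstract}

\maketitle
\frenchspacing
\tableofcontents

\section{Introduction}

The aim of this paper is to give a direct proof of the stability theorem of Papapantoleon, Possama\"i and Saplaouras \cite[Theorem 3.1]{PPS} for backward stochastic differential equations with jumps (BSDEs). For each $k\in\N\cup\{\infty\}$, one is given standard data $\mathscr D^k=(\Fil^k,\tau^k,(X^{k,\circ},X^{k,\natural}),C^k,\xi^k,f^k)$ and the solution $\mathscr S^k=(Y^k,Z^k,U^k,N^k)$ of
\begin{equation}\label{eq:BSDE}
Y^k_t=\xi^k+\int_{(t,\tau^k]}f^k(s,Y^k_s,Z^k_s,U^k_s)\,\ud C^k_s-\int_t^{\tau^k}Z^k_s\,\ud X^{k,\circ}_s-\int_t^{\tau^k}\!\!\int_{\R^n}U^k_s(x)\,\tmu^k(\ud s,\ud x)-\int_t^{\tau^k}\ud N^k_s.
\end{equation}
The theorem says that when the data converge, so do the solutions and their brackets. The obstacle is that $\mathscr S^k$ and $\mathscr S^\infty$ are adapted to different filtrations, so the usual estimates do not apply to their difference.

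\medskip
Let us recall the earlier work. Hu and Peng \cite{HP} treated a fixed filtration. Briand, Delyon and M\'emin \cite{BDM1,BDM2} approximated Brownian motion by random walks and by general martingales, using the weak convergence of filtrations studied by Coquet, M\'emin and S{\l}omi\'nski \cite{CMS}. Random walk approximations of equations with jumps were considered by Madan, Pistorius and Stadje \cite{MPS}. The general theorem was proved in \cite{PPS} and has since been extended to McKean--Vlasov equations \cite{PST}. Rozkosz and S{\l}omi\'nski \cite{RS} have a related result for monotone generators that do not depend on the martingale integrands.

The proofs in \cite{BDM1,BDM2,PPS,RS} pass through the Picard iterates of all the equations. In \cite{PPS}, the iterates are shown to converge as $k\to\infty$ by induction, and the two limits are exchanged by the Moore--Osgood theorem. Each step of the induction invokes the stability of martingale representations, which is the subject of the separate article \cite{PPS19}. The argument also needs M\'emin's theorems on compensators \cite{Mem}, maximal inequalities in Orlicz spaces, and a theorem on uniform convergence of integrals over compact subsets of the Skorokhod space. We know of no other proof in this generality.

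\medskip
We proceed differently. We copy the limit solution into the filtration $\Fil^k$, check that the copy almost solves the $k$-th equation, and conclude by an estimate within that one filtration. The copy is explicit for elementary integrands, and density gives the rest. The only compensators we must control are those of sums of jumps, and we do this by expanding a square in $\Lp^2$ (Lemma \ref{lem:jumps}). Beyond textbook stochastic calculus, we use only the four standard facts on the Skorokhod topology stated in Appendix \ref{app:J1}. No lemma of \cite{PPS}, \cite{PPS19} or \cite{Mem} is used.

Several of the ideas come from elsewhere. Deducing convergence from consistency and stability is the principle of Lax and Richtmyer \cite{LR}, and Bender and Steiner \cite{BS} bound the error of an approximate BSDE solution by its residual. The copies are recovery sequences in the sense of Mosco \cite{Mos}. Elementary integrands are moved between filtrations in a similar way by Kchia and Protter \cite{KP11}. Cutting time at stopping times to make Lipschitz constants small is classical; see \'Emery \cite{Eme}. Proposition \ref{prop:mart}(iii) and Lemma \ref{lem:jumps} are variants of results of \cite{Mem}, for which we give direct proofs. Finally, we take from \cite{PPS} the device of replacing $(Z,U)$, path by path, with deterministic test functions, and measuring the error by an angle bracket.

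\medskip
The paper is organised as follows. Section \ref{sec:frame} recalls the assumptions. Section \ref{sec:main} states the theorem, reduces it to three propositions, proves them, and discusses the conditions. Section \ref{sec:appl} applies the argument to martingale representations. Appendix \ref{app} contains the auxiliary facts.

\subsection*{General notation}
We set $\oN:=\N\cup\{\infty\}$. The Euclidean norm of a vector or matrix is $|\cdot|$, and $\|\cdot\|$ is the norm of $\Lp^2(\Pm)$. For a c\`adl\`ag path $S$ we write $S^*:=\sup_t|S_t|$, and $\Var(S;I)$ for its variation over an interval $I$, with $\Var(S):=\Var(S;\R_+)$. The matrix-valued quadratic variation $[S]$ starts from $0$, and $\langle S\rangle$ is its compensator. Square-integrable martingales are bounded in $\Lp^2$ on all of $\R_+$.

We say that $S^k\to S^\infty$ in $(\J,\Lp^p)$ if $S^k\to S^\infty$ in probability for the Skorokhod $\J$-topology and the variables $((S^k)^*)^p$ are uniformly integrable. This implies $\E[\delta_{\J}(S^k,S^\infty)^p]\to0$ for each of the usual Skorokhod metrics $\delta_{\J}$. Unspecified limits are taken as $k\to\infty$.

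\section{Framework}\label{sec:frame}

The setting is that of \cite[Section 2]{PPS}. All filtrations $\Fil^k=(\G^k_t)_{t\ge0}$ live on one probability space and satisfy the usual conditions. The processes $X^{k,\circ}$, $X^{k,\natural}$, $C^k$ and the solution are stopped at the $\Fil^k$-stopping time $\tau^k$, so we may work on $[0,\infty]$. For every $k\in\oN$ the data satisfy the following.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $X^{k,\circ}$ and $X^{k,\natural}$ are square-integrable $\Fil^k$-martingales with values in $\R^m$ and $\R^n$. The second is purely discontinuous, with jump measure $\mu^k$, compensator $\nu^k$, and $\tmu^k:=\mu^k-\nu^k$. The process $C^k$ is predictable, c\`adl\`ag, increasing and null at $0$. Both $\langle X^{k,\circ}\rangle$ and $\nu^k$ disintegrate with respect to it.
\item $\xi^k$ is $\R^\ell$-valued, $\G^k_{\tau^k}$-measurable and square-integrable.
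\end{enumerate}
Let $\Hb^{k,\circ}$ and $\Hb^{k,\natural}$ be the spaces of predictable $Z$ and $U$ for which $Z\cdot X^{k,\circ}$ and $U\star\tmu^k$ are $\R^\ell$-valued square-integrable martingales, and let $\Hb^k:=\Hb^{k,\circ}\times\Hb^{k,\natural}$. The disintegration provides matrices $c^k_t$ and seminorms $\tnorm{\cdot}_{k,t}$ such that, for $(Z,U)\in\Hb^k$ and every interval $I$,
\[
Q^k(Z,U;I):=\int_I\big(|Z_tc^k_t|^2+\tnorm{U_t}^2_{k,t}\big)\,\ud C^k_t=\int_I\ud\Tr\big(\langle Z\cdot X^{k,\circ}\rangle+\langle U\star\tmu^k\rangle\big)_t .
\]
We omit $I$ when $I=\R_+$.
\begin{enumerate}[label=\textup{(F\arabic*)},start=3]
\item $f^k$ is progressively measurable, and there are non-negative predictable $r^k,\theta^{k,\circ},\theta^{k,\natural}$ such that, $\ud C^k\otimes\ud\Pm$-a.e.,
\[
|f^k(t,y,z,u)-f^k(t,y',z',u')|^2\le r^k_t|y-y'|^2+\theta^{k,\circ}_t|(z-z')c^k_t|^2+\theta^{k,\natural}_t\tnorm{u-u'}_{k,t}^2 .
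\]
\item With $(\alpha^k)^2:=\max\{\sqrt{r^k},\theta^{k,\circ},\theta^{k,\natural}\}>0$ and $A^k:=\int_{(0,\cdot]}(\alpha^k)^2\ud C^k$, we have $\Delta A^k\le\Phi^k$ for a constant $\Phi^k$.
\item $\Gamma^k:=\int_{(0,\infty)}|f^k(t,0,0,0)|^2(\alpha^k_t)^{-2}\ud C^k_t$ is integrable.\footnote{In \cite{PPS} the integrability conditions carry weights $\mathrm e^{\hat\beta A^k}$, which are immaterial under (S7). The positivity of $\alpha^k$ is implicit there, since one divides by it. The domain of integration in $\Gamma^k$ is that of \cite[Remark 2.3(v)]{PPS}.}
\end{enumerate}

As in \cite{PPS}, we fix a countable set $D=D^\circ\times D^\natural$ of deterministic test functions. The elements of $D^\circ$ are continuous maps $\R_+\to\R^{\ell\times m}$ with compact support. Those of $D^\natural$ are continuous maps $\R_+\times\R^n\to\R^\ell$ with compact support in $(0,\infty)\times(\R^n\setminus\{0\})$. For almost every $\omega$, these sets are dense in the $\Lp^2$-spaces of $\langle X^{\infty,\circ}\rangle(\omega)$ and $\nu^\infty(\omega)$, respectively. The convergence of the data is expressed by the following conditions.

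\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $\Fil^\infty$ is quasi-left-continuous and $X^{\infty,\circ}$ is continuous.
\item $M_{\mu^k}[\Delta X^{k,\circ}\,|\,\widetilde{\mathcal P}^{\Fil^k}]=0$ for all $k\in\oN$, and $(X^{k,\circ}_\infty,X^{k,\natural}_\infty)\to(X^{\infty,\circ}_\infty,X^{\infty,\natural}_\infty)$ in $\Lp^2$.
\item Every $\R^\ell$-valued square-integrable $\Fil^\infty$-martingale, null at $0$ and stopped at $\tau^\infty$, is of the form $Z\cdot X^{\infty,\circ}+U\star\tmu^\infty$.
\item The filtrations converge weakly: for every $B\in\G^\infty_\infty$, we have $\Pm[B|\G^k_\cdot]\to\Pm[B|\G^\infty_\cdot]$ in probability for $\J$.
\item $\xi^k\to\xi^\infty$ in $\Lp^2$.
\item $(\Gamma^k)_{k\in\oN}$ is uniformly integrable.
\item $A^k_\infty\le\oA$ for all $k\in\oN$, where $\oA>0$ is a constant.
\item Let $(z,u)\in D$. For c\`adl\`ag $W$, the path $f^k[W]:=(f^k(t,W_t,z_t,u(t,\cdot)))_{t\ge0}$ is a.s. c\`adl\`ag. If $W^k\to W^\infty$ for $\J$, then a.s. $f^k[W^k]\to f^\infty[W^\infty]$ for $\J$. If also $\sup_k(W^k)^*<\infty$, then a.s. $\sup_kf^k[W^k]^*<\infty$.
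\item $C^k\to C^\infty$ in probability for $\J$; the variables $C^k_\infty$ are finite and converge in probability to $C^\infty_\infty$; and $\Phi^k\to\Phi^\infty=0$.
\item $\tau^\infty$ is finite and $\tau^k\to\tau^\infty$ in probability.
\end{enumerate}

The first part of (S2) makes the integrals $Z\cdot X^{k,\circ}$ strongly orthogonal to the integrals $U\star\tmu^k$. A solution of \eqref{eq:BSDE} has $(Y^k)^*\in\Lp^2$ and $(Z^k,U^k)\in\Hb^k$, and $N^k$ is a square-integrable martingale, null at $0$ and strongly orthogonal to both kinds of integral. Its existence and uniqueness come from \cite{PPS18} and are presupposed by the theorem, as in \cite{PPS}. Put
\begin{gather*}
F^k(Y,Z,U):=\int_{(0,\cdot]}f^k(s,Y_s,Z_s,U_s)\,\ud C^k_s,\\
L^k:=F^k(Y^k,Z^k,U^k),\qquad M^k:=Y^k_0+Z^k\cdot X^{k,\circ}+U^k\star\tmu^k+N^k .
\end{gather*}
Then \eqref{eq:BSDE} reads $Y^k=M^k-L^k$ and $Y^k_\infty=\xi^k$.

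\begin{remark}\label{rem:basic}
We record the consequences of the assumptions that we shall use.
\begin{enumerate}
\item By (S1), $\Fil^\infty$-martingales do not jump at predictable times. Hence they have no fixed time of discontinuity, and their angle brackets are continuous. Likewise $\nu^\infty$ has no atoms in time, so $\Hb^{\infty,\natural}$ is the predictable $\Lp^2$-space of $\Pm\otimes\nu^\infty$. The density of $D$ then gives, for all $(Z,U)\in\Hb^\infty$,
\begin{equation}\label{eq:dense}
\inf_{(z,u)\in D}Q^\infty(Z-z,U-u)=0\quad\text{a.s.}
\end{equation}
\item By (S3), $N^\infty=0$. Since $\Phi^\infty=0$, the processes $C^\infty$ and $L^\infty$ are continuous.
\item By (F3) and (F4),
\begin{equation}\label{eq:lip0}
|f^k(t,y,z,u)-f^k(t,y',z',u')|\le(\alpha^k_t)^2|y-y'|+\alpha^k_t\big(|(z-z')c^k_t|^2+\tnorm{u-u'}^2_{k,t}\big)^{1/2}.
\end{equation}
If $A^k$ gives mass at most $a$ to an interval $I$, the Cauchy--Schwarz inequality yields
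\begin{equation}\label{eq:lip}
\Var\big(F^k(Y,Z,U)-F^k(Y',Z',U');I\big)\le a\sup_I|Y-Y'|+\big(a\,Q^k(Z-Z',U-U';I)\big)^{1/2}.
\end{equation}
In the same way,
\begin{equation}\label{eq:growth}
\Var\big(F^k(Y,Z,U)\big)\le(\oA\,\Gamma^k)^{1/2}+\oA\,Y^*+\big(\oA\,Q^k(Z,U)\big)^{1/2}.
\end{equation}
\end{enumerate}
\end{remark}

\section{Stability of backward stochastic differential equations}\label{sec:main}

The following is \cite[Theorem 3.1]{PPS}, except that (S10) is not assumed.

\begin{theorem}\label{thm:main}
Assume {\rm(S1)--(S9)}, and set $\Theta^k:=Z^k\cdot X^{k,\circ}+U^k\star\tmu^k$. Then
\begin{equation}\label{eq:c1}
(Y^k,\Theta^k,N^k)\longrightarrow(Y^\infty,\Theta^\infty,0)\quad\text{in }(\J,\Lp^2),
\end{equation}
and the following two convergences hold in $(\J,\Lp^1)$:
\begin{multline}\label{eq:c2}
\big([Y^k],[\Theta^k],[N^k],[Y^k,X^{k,\circ}],[Y^k,X^{k,\natural}],[Y^k,N^k]\big)\\
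\longrightarrow\big([Y^\infty],[\Theta^\infty],0,[Y^\infty,X^{\infty,\circ}],[Y^\infty,X^{\infty,\natural}],0\big),
\end{multline}
\begin{multline}\label{eq:c3}
\big(\langle Y^k\rangle,\langle Z^k\cdot X^{k,\circ}\rangle,\langle U^k\star\tmu^k\rangle,\langle N^k\rangle,\langle Y^k,X^{k,\circ}\rangle,\langle Y^k,X^{k,\natural}\rangle,\langle Y^k,N^k\rangle\big)\\
\longrightarrow\big(\langle Y^\infty\rangle,\langle Z^\infty\cdot X^{\infty,\circ}\rangle,\langle U^\infty\star\tmu^\infty\rangle,0,\langle Y^\infty,X^{\infty,\circ}\rangle,\langle Y^\infty,X^{\infty,\natural}\rangle,0\big).
\end{multline}
\end{theorem}

\subsection{Outline of the proof}

We compare martingales of different filtrations through their terminal values, which all lie in the same Hilbert space.

\begin{definition}
A family $(S^k)_{k\in\oN}$, where $S^k$ is a square-integrable $\Fil^k$-martingale, is \emph{convergent} if $S^k_\infty\to S^\infty_\infty$ in $\Lp^2$. A family of integrands $(\bar Z^k,\bar U^k)\in\Hb^k$, $k\in\oN$, is \emph{convergent} if both $(\bar Z^k\cdot X^{k,\circ})_k$ and $(\bar U^k\star\tmu^k)_k$ are convergent.
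\end{definition}

Convergent families can be added, and stacked into vectors. The first proposition shows that this simple notion implies all the modes of convergence in the theorem. It applies to any convergent family, with $\eta^k=S^k_\infty$.

\begin{proposition}\label{prop:mart}
Let $\eta^k\to\eta^\infty$ in $\Lp^2$, with $\eta^\infty$ measurable for $\G^\infty_\infty$, and let $S^k:=\E[\eta^k|\G^k_\cdot]$. Then
\begin{enumerate}
\item $S^k_t\to S^\infty_t$ in $\Lp^2$ for every $t\in[0,\infty]$; in particular $(S^k)$ is convergent;
\item $S^k\to S^\infty$ in $(\J,\Lp^2)$, and $(S^k,[S^k])\to(S^\infty,[S^\infty])$ in $(\J,\Lp^1)$;
\item $\E\big[(\langle S^k\rangle-\langle S^\infty\rangle)^*\big]\to0$.
\end{enumerate}
\end{proposition}

The second proposition copies the limit solution into the filtrations $\Fil^k$.

\begin{proposition}\label{prop:copy}
\begin{enumerate}
\item For $(z,u)\in D$, the constant family of integrands $(z,u)$ is convergent.
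\item Every $(Z,U)\in\Hb^\infty$ is the term of index $\infty$ of a convergent family of integrands.
\item There are $\Fil^k$-adapted c\`adl\`ag step processes $\bar L^k$, each with finitely many steps, such that $\|(\bar L^k-L^\infty)^*\|\to0$.
\end{enumerate}
\end{proposition}

The third one will show that the copies almost solve the equations.

\begin{proposition}\label{prop:cons}
Let $\bar Y^k$ be c\`adl\`ag and $\Fil^k$-adapted, with $\bar Y^k\to\bar Y^\infty$ in $(\J,\Lp^2)$. Let $(\bar Z^k,\bar U^k)$ be a convergent family of integrands, and $\bar F^k:=F^k(\bar Y^k,\bar Z^k,\bar U^k)$. Then
\[
\sup_k\|\Var(\bar F^k)\|<\infty\qquad\text{and}\qquad\|(\bar F^k-\bar F^\infty)^*\|\to0 .
\]
\end{proposition}

In Subsection \ref{sub:est} we show that an approximate solution is close to the true one, and in Subsection \ref{sub:proof} we deduce the theorem. The three propositions are proved, in the order stated, in Subsections \ref{sub:mart}--\ref{sub:cons}.

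\subsection{A uniform \emph{a posteriori} estimate}\label{sub:est}

\begin{proposition}\label{prop:est}
Fix $k$ with $\Phi^k\le1/32$, and let $q:=\lceil32\oA\rceil$. Let $\bar Y$ be c\`adl\`ag and $\Fil^k$-adapted, with a limit at infinity and $\bar Y^*\in\Lp^2$. Let $\bar M=\bar M_0+\bar Z\cdot X^{k,\circ}+\bar U\star\tmu^k$, with $\bar M_0\in\Lp^2(\G^k_0)$ and $(\bar Z,\bar U)\in\Hb^k$. Define $\bar F:=F^k(\bar Y,\bar Z,\bar U)$ and the residual
\[
\rho:=\|\xi^k-\bar Y_\infty\|+\|(\bar Y-\bar M+\bar F)^*\| .
\]
Then $\|M^k_\infty-\bar M_\infty\|+\|\Var(L^k-\bar F)\|\le2^{q+2}\rho$.
\end{proposition}

\begin{proof}
We drop the index $k$. Put $G:=M-\bar M$, $V:=L-\bar F$ and $y:=G-V$. By \eqref{eq:growth}, $\Var(V)\in\Lp^2$. Since $y=(Y-\bar Y)+(\bar Y-\bar M+\bar F)$, we have
\[
\|y_\infty\|\le\rho\qquad\text{and}\qquad\|(Y-\bar Y-y)^*\|\le\rho .
\]
Let $\sigma_0:=0$ and $\sigma_j:=\inf\{t:A_t>j/32\}$ for $1\le j\le q$. Then $\sigma_q=\infty$, and $A$ gives mass at most $1/32+\Phi\le1/16$ to each $I_j:=(\sigma_{j-1},\sigma_j]$. Set $e_j:=\|y_{\sigma_j}\|$ and $v_j:=\|\Var(V;I_j)\|$.

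Fix $j$, and let
\[
\zeta:=G_{\sigma_j}-V_{\sigma_{j-1}}=y_{\sigma_j}+V_{\sigma_j}-V_{\sigma_{j-1}},\qquad\text{so that}\qquad\|\zeta\|\le e_j+v_j .
\]
On $[\sigma_{j-1},\sigma_j]$ we have $y_t=\E[\zeta|\G_t]-(V_t-V_{\sigma_{j-1}})$. Also $G_{\sigma_j}-G_{\sigma_{j-1}}=\zeta-\E[\zeta|\G_{\sigma_{j-1}}]$. With Doob's inequality, this gives
\[
e_{j-1}\le e_j+v_j,\qquad\Big\|\sup_{[\sigma_{j-1},\sigma_j]}|y|\Big\|\le2e_j+3v_j,\qquad\|G_{\sigma_j}-G_{\sigma_{j-1}}\|\le e_j+v_j .
\]
By orthogonality, $\E[Q(Z-\bar Z,U-\bar U;I_j)]\le\|G_{\sigma_j}-G_{\sigma_{j-1}}\|^2$. So \eqref{eq:lip}, with $a=1/16$, yields
\[
v_j\le\tfrac1{16}(2e_j+3v_j+\rho)+\tfrac14(e_j+v_j).
\]
Hence $v_j\le e_j+\rho$, and therefore $e_{j-1}+\rho\le2(e_j+\rho)$. As $e_q\le\rho$, we get $v_j\le2^{q-j+1}\rho$. Summing over $j$ gives $\|\Var(V)\|\le(2^{q+1}-2)\rho$. Finally, $\|G_\infty\|\le\|y_\infty\|+\|\Var(V)\|$.
\end{proof}

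\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

\subsubsection*{The approximate solutions}
By Proposition \ref{prop:copy}, choose a convergent family $(\bar Z^k,\bar U^k)$ with $(\bar Z^\infty,\bar U^\infty)=(Z^\infty,U^\infty)$, and step processes $\bar L^k$ approximating $\bar L^\infty:=L^\infty$. Define
\[
\bar M^k:=\E[Y^\infty_0|\G^k_0]+\bar Z^k\cdot X^{k,\circ}+\bar U^k\star\tmu^k,\qquad\bar Y^k:=\bar M^k-\bar L^k .
\]
Since $N^\infty=0$, we have $\bar M^\infty=M^\infty$ and $\bar Y^\infty=Y^\infty$. By Proposition \ref{prop:mart}(i), the family $(\bar M^k)$ is convergent, so $\bar Y^k_\infty\to\xi^\infty$ in $\Lp^2$. By Proposition \ref{prop:mart}(ii), the continuity of $L^\infty$ and (J1) of Appendix \ref{app:J1}, $\bar Y^k\to Y^\infty$ in $(\J,\Lp^2)$.

Proposition \ref{prop:cons} now gives $\|(\bar F^k-L^\infty)^*\|\to0$, where $\bar F^k:=F^k(\bar Y^k,\bar Z^k,\bar U^k)$. Together with (S5), this shows that the residuals vanish:
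\[
\rho^k=\|\xi^k-\bar Y^k_\infty\|+\|(\bar F^k-\bar L^k)^*\|\longrightarrow0 .
\]

\subsubsection*{The true solutions}
For large $k$ we have $\Phi^k\le1/32$, and Proposition \ref{prop:est} applies. Its bound on $L^k-\bar F^k$ gives
\begin{equation}\label{eq:L}
\|(L^k-L^\infty)^*\|\to0,\qquad\sup_k\|\Var(L^k)\|<\infty .
\end{equation}
Its bound on $M^k-\bar M^k$ gives, by orthogonality,
\begin{equation}\label{eq:pyth}
\|(Z^k-\bar Z^k)\cdot X^{k,\circ}_\infty\|^2+\|(U^k-\bar U^k)\star\tmu^k_\infty\|^2+\|N^k_\infty\|^2\le\|M^k_\infty-\bar M^k_\infty\|^2\to0 .
\end{equation}
Thus the family
\[
\mathbf M^k:=\big(M^k,\ Z^k\cdot X^{k,\circ},\ U^k\star\tmu^k,\ N^k,\ X^{k,\circ},\ X^{k,\natural}\big)
\]
is convergent, and Proposition \ref{prop:mart} applies to it.

\subsubsection*{Convergences \eqref{eq:c1}--\eqref{eq:c3} hold}
Let $\mathbf Y^k:=\mathbf M^k-(L^k,0,\dots,0)$, whose first block is $Y^k$. By \eqref{eq:L} and (J1), $\mathbf Y^k\to\mathbf Y^\infty$ in $(\J,\Lp^2)$. Since $L^\infty$ is continuous, $[\mathbf Y^\infty]=[\mathbf M^\infty]$ and
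\[
\E\big[\Tr[L^k]_\infty\big]=\E\Big[\sum_t|\Delta L^k_t|^2\Big]\le2\,\|(L^k-L^\infty)^*\|\,\|\Var(L^k)\|\longrightarrow0 .
\]
By the Kunita--Watanabe inequality, the expected variation of $[\mathbf Y^k]-[\mathbf M^k]$ tends to $0$. So does that of its compensator $\langle\mathbf Y^k\rangle-\langle\mathbf M^k\rangle$. Hence $[\mathbf Y^k]\to[\mathbf Y^\infty]$ and $\langle\mathbf Y^k\rangle\to\langle\mathbf Y^\infty\rangle$ in $(\J,\Lp^1)$. The vectors in \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:c3} are fixed linear images of $\mathbf Y^k$, $[\mathbf Y^k]$ and $\langle\mathbf Y^k\rangle$, respectively. \qed

\subsection{Martingales and their brackets converge}\label{sub:mart}

\begin{proof}[Proof of Proposition \ref{prop:mart}, parts {\rm(i)} and {\rm(ii)}]
Given $\eps>0$, choose $\eta=\sum_ia_i\one_{B_i}$, with finitely many disjoint $B_i\in\G^\infty_\infty$, such that $\|\eta^\infty-\eta\|<\eps$. Let $H^k:=\E[\eta|\G^k_\cdot]$. For all large $k$, including $k=\infty$,
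\begin{equation}\label{eq:approx}
\|S^k_\infty-H^k_\infty\|\le\eps,\qquad\text{hence}\qquad\|(S^k-H^k)^*\|\le2\eps,\quad\E\big[\Tr[S^k-H^k]_\infty\big]\le\eps^2 .
\end{equation}
Apply (S4) to the sets $B_i$ and $B_i\cup B_j$. By (J2), $H^k\to H^\infty$ in probability for $\J$. The $H^k$ are uniformly bounded, so $\Tr[H^k]_\infty$ is bounded in $\Lp^2$ by the Burkholder--Davis--Gundy inequality. As $\eps$ is arbitrary, \eqref{eq:approx} shows that $S^k\to S^\infty$ in $(\J,\Lp^2)$ and that the variables $\Tr[S^k]_\infty$ are uniformly integrable. Now (J4) gives (ii).

Since $S^\infty$ has no fixed time of discontinuity, (ii) and (J1) give (i) for $t<\infty$. For $t=\infty$, note that for every finite $T$,
\[
\|S^k_\infty-\eta^k\|\le\|S^k_T-\eta^k\|\longrightarrow\|S^\infty_T-\eta^\infty\| ,
\]
and the right-hand side tends to $0$ as $T\to\infty$.
\end{proof}

Part (i) controls the brackets near infinity. For every convergent family,
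\begin{equation}\label{eq:tail}
\lim_{T\to\infty}\lim_{k\to\infty}\E\big[\Tr[S^k]_\infty-\Tr[S^k]_T\big]=\lim_{T\to\infty}\|S^\infty_\infty-S^\infty_T\|^2=0 .
\end{equation}
The next lemma is all that we need to know about compensators.

\begin{lemma}\label{lem:jumps}
Let $(S^k)$ be a convergent family with values in $\R^d$. Let $h:\R_+\times\R^d\to\R$ be continuous, with $|h(t,x)|\le K(|x|\wedge|x|^2)$ for a constant $K$. Let $P^k$ be the $\Fil^k$-compensator of $\sum_{t\le\cdot}h(t,\Delta S^k_t)$. Then the martingales $W^k:=\sum_{t\le\cdot}h(t,\Delta S^k_t)-P^k$ form a convergent family.
\end{lemma}

\begin{proof}
Write $h^k_t:=h(t,\Delta S^k_t)$. Both $\sum_t|h^k_t|$ and $\sum_t|h^k_t|^2$ are integrable. The jumps of $P^k$ are exhausted by a sequence of predictable times $\sigma$. At such a time, $\Delta P^k_\sigma=\E[h^k_\sigma|\G^k_{\sigma-}]$, while the jump of a martingale has conditional mean zero. Since $W^k$ has finite variation, it follows that for every real square-integrable $\Fil^k$-martingale $H$,
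\[
\|W^k_\infty\|^2=\E\Big[\sum_t|\Delta W^k_t|^2\Big]\le\E\Big[\sum_t|h^k_t|^2\Big],\qquad
\E[W^k_\infty H_\infty]=\E\Big[\sum_t\Delta W^k_t\Delta H_t\Big]=\E\Big[\sum_th^k_t\Delta H_t\Big].
\]
Take $H=H^k:=\E[W^\infty_\infty|\G^k_\cdot]$, so that $\E[W^k_\infty H^k_\infty]=\E[W^k_\infty W^\infty_\infty]$. The family $R^k:=(S^k,H^k)$ is convergent by Proposition \ref{prop:mart}(i). With $\varphi(t,x,y):=h(t,x)^2-2h(t,x)y$, expanding the square gives
\begin{equation}\label{eq:square}
\|W^k_\infty-W^\infty_\infty\|^2\le\|W^\infty_\infty\|^2+\E\Big[\sum_t\varphi(t,\Delta R^k_t)\Big].
\end{equation}
By (S1), $P^\infty$ is continuous, so $\Delta H^\infty=\Delta W^\infty=h^\infty$ and $\varphi(t,\Delta R^\infty_t)=-|\Delta W^\infty_t|^2$. The right-hand side of \eqref{eq:square} therefore vanishes for $k=\infty$. It remains to show that the last expectation converges to its value at $k=\infty$.

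We have $|\varphi(t,w)|\le K'|w|^2(|w|\wedge1)$ for a constant $K'$. Multiply $\varphi$ by a continuous cut-off with values in $[0,1]$, equal to $1$ on $\{t\le T,\ |w|\ge\eps\}$ and to $0$ on $\{t\ge T+1\}\cup\{|w|\le\eps/2\}$. This changes the expectation by at most
\[
K'\eps\,\E\big[\Tr[R^k]_\infty\big]+K'\,\E\big[\Tr[R^k]_\infty-\Tr[R^k]_T\big].
\]
By \eqref{eq:tail}, the limit in $k$ of this bound is small when $\eps$ is small and $T$ is large. After the cut-off, the sums converge in probability by (J3). They are dominated by the uniformly integrable variables $K'\Tr[R^k]_\infty$, so their expectations converge.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mart}, part {\rm(iii)}]
By polarisation we may take $S^k$ real-valued. For $H^k$ as in \eqref{eq:approx}, the Kunita--Watanabe inequality gives
\[
\E\big[(\langle S^k\rangle-\langle H^k\rangle)^*\big]\le\|S^k_\infty-H^k_\infty\|\,\|S^k_\infty+H^k_\infty\| .
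\]
So we may also assume that $|S^k|\le K$ for all $k$. Then $[S^k]-\langle S^k\rangle$ is the martingale $W^k$ of Lemma \ref{lem:jumps} for $h(x)=x^2\wedge4K^2$. By part (i), it converges in $\Lp^2$ at every $t\in[0,\infty]$. Moreover $[S^k]_t\to[S^\infty]_t$ in $\Lp^1$, by part (ii) for $t<\infty$, and then by \eqref{eq:tail} for $t=\infty$. Hence $\langle S^k\rangle_t\to\langle S^\infty\rangle_t$ in $\Lp^1$ for every $t\in[0,\infty]$.

For increasing functions $a,b$ and any grid $0=t_0<\dots<t_p=\infty$,
\begin{equation}\label{eq:polya}
(a-b)^*\le\max_i|a_{t_i}-b_{t_i}|+\max_i(b_{t_i}-b_{t_{i-1}}).
\end{equation}
Apply this to $a=\langle S^k\rangle$ and to $b=\langle S^\infty\rangle$, which is continuous on $[0,\infty]$ and integrable. Take expectations, let $k\to\infty$, and refine the grid.
\end{proof}

\subsection{The limit solution can be copied}\label{sub:copy}

\begin{proof}[Proof of Proposition \ref{prop:copy}]
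(i) If $z=a\one_{(s,\infty)}$ for a constant matrix $a$, then $z\cdot X^{k,\circ}_\infty=a(X^{k,\circ}_\infty-X^{k,\circ}_s)$ converges by (S2) and Proposition \ref{prop:mart}(i). Every $z\in D^\circ$ is a uniform limit on $(0,\infty)$ of finite sums of such functions, and $\|z\cdot X^{k,\circ}_\infty\|\le z^*\|X^{k,\circ}_\infty\|$. So $(z\cdot X^{k,\circ})_k$ is convergent.

Next, let $u:\R_+\times\R^n\to\R^\ell$ be bounded, continuous, and zero for $|x|$ below some positive threshold. Lemma \ref{lem:jumps}, applied to $X^{k,\natural}$ and to each coordinate of $u$, shows that $(u\star\tmu^k)_k$ is convergent. This covers $u\in D^\natural$.

\smallskip
(ii) The set of $U\in\Hb^{\infty,\natural}$ such that
\[
\inf_{U'\in\Hb^{k,\natural}}\|U'\star\tmu^k_\infty-U\star\tmu^\infty_\infty\|\longrightarrow0
\]
is a closed linear subspace. Let $\theta$ be bounded and $\G^\infty_s$-measurable, and let $u\in C_c(\R^n\setminus\{0\};\R^\ell)$. The variables $\theta^k:=\E[\theta|\G^k_s]$ are uniformly bounded and converge to $\theta$ in $\Lp^2$. By the previous paragraph and Proposition \ref{prop:mart}(i),
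\[
(\theta^k\one_{(s,\infty)}u)\star\tmu^k_\infty=\theta^k\big(u\star\tmu^k_\infty-u\star\tmu^k_s\big)\longrightarrow(\theta\one_{(s,\infty)}u)\star\tmu^\infty_\infty\quad\text{in }\Lp^2 .
\]
So the subspace contains every $\theta\one_{(s,\infty)}u$. By the monotone class theorem, these span a dense subspace of $\Hb^{\infty,\natural}$. Hence the subspace is all of $\Hb^{\infty,\natural}$, and we choose for $\bar U^k$ a minimiser up to $1/k$. The same argument works for $Z$, with the integrands $\theta\one_{(s,\infty)}a$, where $a$ is a constant matrix.

\smallskip
(iii) The process $L^\infty$ is continuous on $[0,\infty]$, and $(L^\infty)^*\in\Lp^2$ by \eqref{eq:growth}. It is therefore a limit, in the norm $\|(\cdot)^*\|$, of finite sums $\sum_iL^\infty_{t_i}\one_{[t_i,t_{i+1})}$. By Proposition \ref{prop:mart}(i), each such sum is the limit in this norm of $\sum_i\E[L^\infty_{t_i}|\G^k_{t_i}]\one_{[t_i,t_{i+1})}$. So the distance from $L^\infty$ to the $\Fil^k$-adapted step processes tends to $0$.
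\end{proof}

\subsection{The Lebesgue--Stieltjes integrals converge}\label{sub:cons}

\begin{proof}[Proof of Proposition \ref{prop:cons}]
By Propositions \ref{prop:copy}(i) and \ref{prop:mart}(iii), for every $(z,u)\in D$, and also for $(z,u)=(0,0)$,
\begin{equation}\label{eq:Q}
Q^k(\bar Z^k-z,\bar U^k-u)\longrightarrow Q^\infty(\bar Z^\infty-z,\bar U^\infty-u)\quad\text{in }\Lp^1 .
\end{equation}
With \eqref{eq:growth} and (S6), this shows that the variables $\Var(\bar F^k)^2$ are uniformly integrable. It thus suffices to prove that $(\bar F^k-\bar F^\infty)^*\to0$ in probability.

Projecting $\bar Y^k$ onto the ball $\{|y|\le R\}$ changes $\bar F^k$ by at most $\oA((\bar Y^k)^*-R)^+$, by \eqref{eq:lip}. For large $R$ this is small in $\Lp^2$, uniformly in $k$. So we may assume that $|\bar Y^k|\le R$ for all $k$.

Every subsequence has a further subsequence along which the convergences of $\bar Y^k$, $C^k$ and $C^k_\infty$, and the countably many convergences \eqref{eq:Q}, hold almost surely. We work along it. Fix an $\omega$ at which these convergences hold, together with \eqref{eq:dense} for $(\bar Z^\infty,\bar U^\infty)$, and (S8) for all $(z,u)\in D$ and all constant paths $W^k\equiv y\in\mathbb Q^\ell$.

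Let $\eps>0$. By \eqref{eq:dense} and \eqref{eq:Q}, there is $(z,u)\in D$ such that $Q^k(\bar Z^k-z,\bar U^k-u)<\eps^2$ for all large $k$, including $k=\infty$. Choose $y_1,\dots,y_p\in\mathbb Q^\ell$ and a continuous partition of unity $\psi_1,\dots,\psi_p$ on $\{|y|\le R\}$, with $\psi_i$ supported within distance $\eps$ of $y_i$. Put
\[
g^k(t):=\sum_{i=1}^p\psi_i(\bar Y^k_t)\,f^k\big(t,y_i,z_t,u(t,\cdot)\big).
\]
Apply \eqref{eq:lip0} to each term, and then the Cauchy--Schwarz inequality. For the same values of $k$,
\[
\Big(\bar F^k-\int_{(0,\cdot]}g^k\,\ud C^k\Big)^*\le\big(\oA+\oA^{1/2}\big)\eps .
\]
By (S8), the functions $g^k$ are uniformly bounded. By (S8) and (J1), $g^k(t_k)\to g^\infty(t)$ whenever $t_k\to t$, except for the countably many $t$ at which $\bar Y^\infty$ or one of the paths $f^\infty(\cdot,y_i,z,u)$ jumps. Also $C^k_t\to C^\infty_t$ for every $t\in[0,\infty]$, since $C^\infty$ is continuous. By Lemma \ref{lem:stieltjes}, the integrals of $g^k$ converge uniformly. Hence $\limsup_k(\bar F^k-\bar F^\infty)^*\le2(\oA+\oA^{1/2})\eps$ at $\omega$, and $\eps$ was arbitrary.
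\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{On the nature of the conditions}

Condition (S10) was never used. It serves in \cite{PPS} to make the terminal values of angle brackets converge. Here this follows from \eqref{eq:tail}, and the angle brackets even converge uniformly on $[0,\infty]$. In particular, the horizons may be infinite.

Condition (S8) was used only for constant paths with rational values. It is therefore irrelevant whether its exceptional null sets depend on the paths $W^k$. Condition (S3) was used only through $N^\infty=0$, and the constant $\hat\beta$ of \cite{PPS} matters only for the existence of the solutions.

The proof also gives a slightly stronger conclusion than \eqref{eq:c1}. Since $\mathbf Y^k$ converges, the integrals $Z^k\cdot X^{k,\circ}$ and $U^k\star\tmu^k$ converge separately, and jointly with $Y^k$ and the driving martingales.

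\section{An application to martingale representations}\label{sec:appl}

The stability of martingale representations \cite[Corollary 3.10]{PPS19} is an input to the proof in \cite{PPS}. In the present framework it is a by-product.

\begin{corollary}
Assume {\rm(S1)--(S4)}. Let $(S^k)$ be a convergent family of $\R^\ell$-valued martingales stopped at $\tau^k$, with orthogonal decompositions $S^k=S^k_0+Z^k\cdot X^{k,\circ}+U^k\star\tmu^k+N^k$. Then $(Z^k,U^k)$ is a convergent family of integrands, and $N^k_\infty\to0$ in $\Lp^2$. Consequently, the three components and their brackets converge as in Proposition {\rm\ref{prop:mart}}.
\end{corollary}

\begin{proof}
Propositions \ref{prop:mart} and \ref{prop:copy}(ii) use only (S1), (S2) and (S4). Take a convergent family $(\bar Z^k,\bar U^k)$ with limit term $(Z^\infty,U^\infty)$, and put $\bar S^k:=S^k_0+\bar Z^k\cdot X^{k,\circ}+\bar U^k\star\tmu^k$. By (S3), both $S^k_\infty$ and $\bar S^k_\infty$ tend to $S^\infty_\infty$ in $\Lp^2$. We conclude by orthogonality, as in \eqref{eq:pyth}.
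\end{proof}

\appendix

\section{Auxiliary results}\label{app}

\subsection{Standard facts on the Skorokhod topology}\label{app:J1}

Let $x^k$, $k\in\oN$, be c\`adl\`ag paths in $\R^d$.

\begin{enumerate}[label=\textup{(J\arabic*)}]
\item Suppose $x^k\to x^\infty$ for $\J$. Then $x^k(t_k)\to x^\infty(t)$ whenever $t_k\to t$ and $x^\infty$ is continuous at $t$. If also $y^k\to y^\infty$ uniformly and $y^\infty$ is continuous, then $x^k+y^k\to x^\infty+y^\infty$ for $\J$. See \cite[Propositions VI.2.1 and VI.1.23]{JS}.

\item If each coordinate of $x^k$, and each sum of two coordinates, converges for $\J$ to the corresponding function of $x^\infty$, then $x^k\to x^\infty$ for $\J$. Indeed, if two coordinates of $x^\infty$ jump at $t$, the approximating jumps must eventually be simultaneous, since otherwise their sum would not converge. Then \cite[Proposition VI.2.2]{JS} applies.

\item Let $\varphi(t,w)$ be continuous, and zero when $t\ge T$ or $|w|\le\eps$, for some $T,\eps>0$. Then $x\mapsto\sum_t\varphi(t,\Delta x_t)$ is continuous for $\J$. Indeed, after the time changes that define $\J$-convergence, the jumps converge locally uniformly, and only a fixed finite set of times contributes.

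\item Let $S^k$, $k\in\oN$, be martingales, each for its own filtration, with $\sup_k\E[\Tr[S^k]_\infty]<\infty$. If $S^k\to S^\infty$ in probability for $\J$, then $(S^k,[S^k])\to(S^\infty,[S^\infty])$ in probability for $\J$. This is \cite[Theorem 2.2]{KP91} applied to the integrals $\int S^{k,i}_-\ud S^{k,j}$, followed by integration by parts. See also \cite[Theorem VI.6.26 and Corollary VI.6.30]{JS}.
\end{enumerate}

\subsection{Integrals against converging increasing functions}

The last lemma is proved by the usual quantile transformation.

\begin{lemma}\label{lem:stieltjes}
Let $C^k$, $k\in\oN$, be bounded increasing c\`adl\`ag functions, null at $0$, such that $C^\infty$ is continuous and $C^k_t\to C^\infty_t$ for every $t\in[0,\infty]$. Let $g^k$ be uniformly bounded Borel functions. Suppose that, for all $t$ outside a countable set, $g^k(t_k)\to g^\infty(t)$ whenever $t_k\to t$. Then $\int_{(0,\cdot]}g^k\ud C^k\to\int_{(0,\cdot]}g^\infty\ud C^\infty$ uniformly on $\R_+$.
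\end{lemma}

\begin{proof}
For $0<v<C^k_\infty$ let $\gamma^k(v):=\inf\{t:C^k_t\ge v\}$ and $G^k(v):=g^k(\gamma^k(v))$. Set $G^k(v):=0$ for other $v$. Then
\[
\int_{(0,t]}g^k\,\ud C^k=\int_0^{C^k_t}G^k(v)\,\ud v .
\]
We have $\gamma^k(v)\to\gamma^\infty(v)$ at every continuity point $v\in(0,C^\infty_\infty)$ of $\gamma^\infty$. Since $C^\infty$ is continuous, $\gamma^\infty$ is injective, so it sends only countably many $v$ into the exceptional set. Hence $G^k\to G^\infty$ almost everywhere, and then in $\Lp^1(\ud v)$ by dominated convergence. Finally $C^k\to C^\infty$ uniformly, by \eqref{eq:polya}, and the two integrals differ by at most $\int|G^k-G^\infty|\,\ud v+(g^\infty)^*(C^k-C^\infty)^*$.
\end{proof}

\end{document}
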